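\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\newcommand*{\ox}{\overline{x}}
\newcommand*{\oy}{\overline{y}}
\newcommand*{\oz}{\overline{z}}
\newcommand*{\oh}{\overline{h}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\cM}{\mathcal{M}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cD}{\mathcal{D}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}

\title[Fractional caloric capacities for all H\"older exponents]{Fractional parabolic $\mathrm{Lip}_\alpha$ caloric capacities in the full range of exponents}
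\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, for every $\alpha\in(0,1)$, the removable sets for solutions of the $s$-fractional heat equation, $s>1/2$, whose parabolic gradient is in $\Lip_\alpha$. Hern\'andez, Mateu and Prat did this for $\alpha<2s-1$. We show that the associated capacity is comparable to its version for positive measures and to a content given by an elementary recursion. The constants stay bounded across the critical exponent $\alpha=2s-1$. From that exponent on, the capacity is not semi-additive, so it is not comparable to any Hausdorff content.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

This paper deals with removable singularities for the fractional heat operator
\[
\Theta^s:=(-\Delta_x)^s+\partial_t,\qquad \ox=(x,t)\in\R^n\times\R,\quad 0<s\le1,
\]
under H\"older normalizations. We continue the work of Hern\'andez, Mateu and Prat \cite{HMP}, which grew out of the study of Lipschitz caloric functions in \cite{MaPrTo,MaPr}.

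We first recall the setting of \cite{HMP}. Put $|\ox|_{p_s}:=\max\{|x|,|t|^{\frac1{2s}}\}$. Closed balls $B(\ox,r)$, the seminorm $\|\cdot\|_{\Lip_\alpha,p_s}$, Hausdorff contents $\cH^m_{\infty,p_s}$ and Hausdorff measures $\cH^h_{p_s}$ with gauge $h$ all refer to the distance $|\ox-\oy|_{p_s}$. Let $P_s$ be the fundamental solution of $\Theta^s$, and for $0<q<1$ let
\[
\partial_t^qf(x,t):=\int_\R\frac{f(x,\tau)-f(x,t)}{|\tau-t|^{1+q}}\dd\tau .
\]
For $s>1/2$, $\alpha\in(0,1)$ and $E\subset\R^{n+1}$ compact, the capacity $\Gamma_{\Theta^s,\alpha}(E)$ is the supremum of $|\langle T,1\rangle|$ over the distributions $T$ supported on $E$ with
\[
\|\partial_{x_i}P_s*T\|_{\Lip_\alpha,p_s}\le1\quad(1\le i\le n),\qquad \|\partial_t^{\frac1{2s}}P_s*T\|_{\Lip_\alpha,p_s}\le1 .
\]
We write $\Gamma^+_{\Theta^s,\alpha}(E)$ when only positive measures are allowed. The set $E$ is \emph{removable} if, for every open set $\Omega$ and every $f:\R^{n+1}\to\R$ with $\nabla_xf,\partial_t^{\frac1{2s}}f\in\Lip_{\alpha,p_s}$, the equation $\Theta^sf=0$ holds in $\Omega$ as soon as it holds in $\Omega\setminus E$. Replacing the equation by $\Theta^sf\ge0$, we obtain \emph{removability for supersolutions}.

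The $\Lip_\alpha$ part of the main theorem of \cite{HMP} says that
\begin{equation}
\label{eq:HMP}
\Gamma_{\Theta^s,\alpha}(E)\approx_{\alpha}\cH^{n+1+\alpha}_{\infty,p_s}(E)\qquad\text{if }\alpha<2s-1,
\end{equation}
and that in this range the removable sets are those of zero capacity. For $s<1$ this leaves out the exponents $2s-1\le\alpha<1$, which are almost all of them when $s$ is near $1/2$. At $\alpha=2s-1$ the number $n+1+\alpha$ reaches the parabolic dimension
\[
d:=n+2s
\]
of the ambient space. One might therefore expect the capacity to become Lebesgue measure, as in Uy's theorem on Lipschitz analytic functions \cite{U1}. This turns out to be false, and a different content is needed.

To define it, let $k\in\Z$ and $B_k:=B(0,2^{-k})$. This is the unit ball of the norm $\|\ox\|_k:=\max\{2^k|x|,2^{2sk}|t|\}$, whose distance we denote by $\dist_k$. Put
\[
S_k:=\sum_{j\ge k}B_j=\Big\{|x|\le2^{1-k},\ |t|\le\frac{2^{-2sk}}{1-2^{-2s}}\Big\},\qquad E_k:=E+S_k .
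\]
Given a dimension $m=d+\beta$, consider the average and the Lipschitz envelope
\[
A_ku(\ox):=\frac1{|B_k|}\int_{\ox+B_k}u,\qquad
\Lambda_ku(\ox):=\inf_{\oy}\big\{u(\oy)+2^{-k\beta}\|\ox-\oy\|_k\big\}.
\]
We start from a distance function at a small scale and apply these two operations alternately:
\begin{equation}
\label{eq:content}
\begin{gathered}
U^N_N:=2^{-N\beta}\dist_N(\,\cdot\,,E_N^c),\qquad U^N_k:=\Lambda_kA_kU^N_{k+1}\quad(k<N),\\
\cM^m(E):=\inf_{k\le N}\int_{\R^{n+1}}U^N_k .
\end{gathered}
\end{equation}
The infimum is over both integers $k$ and $N$. Our main result is the following.

\begin{thmA}
Let $s\in(1/2,1)$, $\alpha\in(0,1)$, and let $E\subset\R^{n+1}$ be compact. Then
\[
\alpha(1-\alpha)\,\cM^{n+1+\alpha}(E)\lesssim\Gamma^+_{\Theta^s,\alpha}(E)\le\Gamma_{\Theta^s,\alpha}(E)\lesssim\cM^{n+1+\alpha}(E),
\]
with constants depending only on $n$ and $s$. Moreover, $E$ is removable if and only if $\cM^{n+1+\alpha}(E)=0$, and the same condition characterizes removability for supersolutions.
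\end{thmA}

The content can be estimated well enough to describe what happens below, above and at the critical exponent.

\begin{thmB}
Let $s\in(1/2,1)$, $\alpha\in(0,1)$ and $\beta:=\alpha-(2s-1)$. The following hold for compact sets $E$, with constants that are uniform for $\alpha$ in compact subsets of $(0,1)$.
\begin{enumerate}
\item[1.] If $\beta<0$, then $\cH^{d+\beta}_{\infty,p_s}(E)\lesssim\Gamma_{\Theta^s,\alpha}(E)\lesssim|\beta|^{-1}\cH^{d+\beta}_{\infty,p_s}(E)$. The order $|\beta|^{-1}$ is optimal as $\beta\to0$.
\item[2.] If $\beta>0$, then
\[
\int_E\dist_{p_s}(\ox,E^c)^\beta\dd\ox\lesssim\Gamma_{\Theta^s,\alpha}(E)\lesssim\frac1\beta\int_E\dist_{p_s}(\ox,E^c)^\beta\dd\ox .
\]
The order $\beta^{-1}$ is optimal as $\beta\to0$. The removable sets are those with empty interior.
\item[3.] If $\beta=0$, then $\Gamma_{\Theta^s,\alpha}(E)\gtrsim|E|$. For small $r$ let
\[
h_0(r):=r^d\sqrt{\log\tfrac1r\,\log\log\log\tfrac1r}.
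\]
Every $E$ with $\cH^{h_0}_{p_s}(E)=0$ is removable, while some $E$ with $\cH^{h_0}_{p_s}(E)<\infty$, and hence $|E|=0$, is not. There is no gauge whose compact null sets are exactly the removable sets.
\item[4.] The capacity $\Gamma_{\Theta^s,\alpha}$ is semi-additive if and only if $\beta<0$.
\end{enumerate}
\end{thmB}

By the last statement, $\alpha<2s-1$ is exactly the range in which a formula like \eqref{eq:HMP} can hold, whatever the gauge.

The second theorem of \cite{HMP} concerns the capacities $\gamma^\sigma_{\Theta^s,\alpha}$, $0\le\sigma<s\le1$. These, and the corresponding notion of removability, are defined as above with $(-\Delta)^\sigma$ and $\partial_t^{\sigma/s}$ in place of $\nabla_x$ and $\partial_t^{\frac1{2s}}$. It states that $\gamma^\sigma_{\Theta^s,\alpha}\approx_{\sigma,\alpha}\cH^{n+2\sigma+\alpha}_{\infty,p_s}$ for $\alpha<2s-2\sigma$. Our method applies here too. Throughout, $\rho:=\min\{1,2s\}$.

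\begin{thmC}
Let $s\in(0,1]$, $0<2s-2\sigma<\rho$ and $\alpha\in(0,\rho)$. For every compact set $E$,
\[
\alpha(\rho-\alpha)\,\cM^{n+2\sigma+\alpha}(E)\lesssim_\sigma\gamma^{\sigma,+}_{\Theta^s,\alpha}(E)\le\gamma^{\sigma}_{\Theta^s,\alpha}(E)\lesssim_\sigma\cM^{n+2\sigma+\alpha}(E).
\]
These quantities vanish if and only if $E$ is removable, for solutions or for supersolutions. Theorem B holds for $\gamma^\sigma_{\Theta^s,\alpha}$, with $\beta:=\alpha-(2s-2\sigma)$ and with $(0,\rho)$ in place of $(0,1)$.
\end{thmC}

If $s=1$ in Theorem A, or $2s-2\sigma\ge\rho$ in Theorem C, then \cite{HMP} already covers every $\alpha<\rho$. By Theorem \ref{thm:noncrit} below, the capacity is comparable to the content in those cases as well. So the description of $\Gamma_{\Theta^s,\alpha}$ is complete. For $\gamma^\sigma_{\Theta^s,\alpha}$ we do not treat $2s\le\alpha<1$, where $\Lip_{\alpha,p_s}$ functions are Lipschitz in time ($\alpha=2s$) or constant in time ($\alpha>2s$).

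Let us comment on related work. Lipschitz fractional caloric functions are studied in \cite{He}. For bounded solutions, Mart\'{\i}n-Ag\"uera and Prat \cite{MAP} have recently shown that positive measures suffice to compute the capacity. H\"older capacities for Riesz kernels are treated in \cite{MA}, again below the ambient dimension.

Our critical case is a parabolic, nonlocal relative of the removability problem for the analytic Zygmund class, for which see Uy \cite{U2}, Carmona and Donaire \cite{CD}, and Donaire \cite{D}. Statement 3 of Theorem B is modelled on that theory. The gauge is Makarov's \cite{Mak}, and the example comes from a construction of Kahane \cite{K}. The closest antecedent of $\cM^d$ that we know in the literature is the Zygmund capacity of Weisz Font \cite{W}. She proposed it as a description of the supports of Zygmund measures and proved one of the two implications.

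The proof replaces the growth estimates of \cite{HMP}, which are no longer adequate when $\beta\ge0$, by estimates on the oscillation of the regularizations of $\Theta^sf$. These survive taking absolute values. A variant of Doob's $h$-transform then turns the absolute values into a positive measure, and plays the role of Frostman's lemma.

The paper is organized as follows. In \S\ref{sec2} we fix the regularizations and prove the one kernel estimate that we need, and in \S\ref{sec3} we prove the oscillation estimates. The positive measure is built in \S\ref{sec4}. In \S\ref{sec5} we compare the capacities with the content and characterize removability. The content is evaluated in \S\ref{sec6}.

\textit{About the notation}: $A\lesssim B$ means $A\le CB$ with $C$ depending only on $n$, $s$ and, when present, $\sigma$. In particular $C$ does not depend on $\alpha$ or $\beta$ unless a subscript says so. We write $A\approx B$ for two-sided bounds and $|E|$ for Lebesgue measure. Laplacians act on the spatial variables.

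\section{Basic notation and kernel estimates}
\label{sec2}

To treat both capacities at once, let $\cD$ be one of the families
\[
\{\partial_{x_1},\dots,\partial_{x_n},\partial_t^{\frac1{2s}}\}\ \text{ with }\lambda:=1,\qquad
\{(-\Delta)^\sigma,\partial_t^{\sigma/s}\}\ \text{ with }\lambda:=2\sigma .
\]
Put $\kappa:=2s-\lambda$ and $\|\cD f\|_\alpha:=\max_{D\in\cD}\|Df\|_{\Lip_\alpha,p_s}$. The hypotheses of Theorems A and C become
\[
0<\kappa<\rho,\qquad 0<\alpha<\rho,
\]
and we assume them from now on. Whenever $\alpha$ is present, $\beta=\alpha-\kappa$, so that $m=d+\beta=n+\lambda+\alpha$. In statements not involving $\alpha$, the number $\beta$ is arbitrary in $(-d,\rho)$.

All operators are understood in the sense of distributions. So when we apply them to a function $f$, we assume that $f\in L^1_{\mathrm{loc}}$ and that $f$ satisfies the usual \emph{tail conditions}. For a nonlocal spatial operator of order $p$, this means that $|f|(1+|x|)^{-n-p}$ is integrable on $\R^n\times J$ for bounded $J$. For $\partial_t^q$, it means that $|f|(1+|t|)^{-1-q}$ is integrable on $K\times\R$ for bounded $K$. We write $\delta_r(x,t):=(rx,r^{2s}t)$.

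\subsection{Regularizations}

Let $L_k(u)$ be the Lipschitz constant of $u$ with respect to $\|\cdot\|_k$. Comparing the norms, we get
\begin{equation}
\label{eq:norms}
L_k(u)\le4L_{k+1}(u),\qquad L_k(u)\le2^{-\rho(k-j)}L_j(u)\quad(j\le k).
\end{equation}
Put $\eta_k:=\mathbf 1_{B_k}/|B_k|$, so that $A_ku=\eta_k*u$. We use the classical infinite convolution
\[
\phi_k:=\eta_k*\eta_{k+1}*\cdots,
\]
that is, the law of $\sum_{j\ge k}Y_j$, where the $Y_j$ are independent and uniformly distributed on $B_j$. Since $|\widehat{\eta_j}(\zeta)|\le\min\{1,C_j/|\zeta|\}$, the Fourier transform of $\phi_k$ decreases rapidly. So $\phi_k$ is a smooth even probability density with support $S_k$, and $\phi_k=2^{kd}\phi_0\circ\delta_{2^k}$. Also $\phi_0(0)=A_0\phi_1(0)>0$.

For a distribution $T$ we set
\[
T_k:=\phi_k*T,\qquad [T]_\beta:=\sup_{k\in\Z}2^{k\beta}L_k(T_k).
\]
The reason for this choice of $\phi_k$ is the exact identity $T_k=A_kT_{k+1}$.

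\begin{lem}
\label{lem:basic}
The following hold.
\begin{enumerate}
\item[1.] If $w$ is continuous and $\|w(\cdot+\oh)-w\|_\infty\le M$ for all $\oh\in B_k$, then $L_k(A_kw)\lesssim M$.
\item[2.] $\|T_{k+1}-T_k\|_\infty\lesssim2^{-k\beta}[T]_\beta$.
\item[3.] If $T$ is a signed measure, then $L_k(T_k)\lesssim2^{kd}\sup_{\ox}\inf_{c\in\R}|T-c\dd\oy|(\ox+S_k)$.
\item[4.] Let $0<a<\rho$. If $\|F_k\|_\infty+L_k(F_k)\le2^{-ka}$ for $k\ge k_0$, then
\[
\Big\|\sum_{k\ge k_0}F_k\Big\|_{\Lip_a,p_s}\lesssim\frac1{a(\rho-a)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $\oh\in B_k$ we have $\|\eta_k(\cdot+\oh)-\eta_k\|_1\lesssim\|\oh\|_k$ and
\[
A_kw(\ox+\oh)-A_kw(\ox)=\int\big(\eta_k(\ox+\oh-\oy)-\eta_k(\ox-\oy)\big)\big(w(\oy)-w(\ox)\big)\dd\oy .
\]
The last factor is at most $2M$ in modulus wherever the first is nonzero. This gives \textit{1}. Statement \textit{2} follows from $T_k=A_kT_{k+1}$ and \eqref{eq:norms}. For \textit{3}, note that $2^{-k}\nabla_x\phi_k$ and $2^{-2sk}\partial_t\phi_k$ have integral zero, are supported on $S_k$ and are $O(2^{kd})$. For \textit{4}, let $2^{-j-1}<|\oh|_{p_s}\le2^{-j}$. The increment of the sum along $\oh$ is at most
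\[
\sum_{k\le j}2^{-ka}2^{-\rho(j-k)}+2\sum_{k>j}2^{-ka}\lesssim\frac{2^{-ja}}{a(\rho-a)}.\qedhere
\]
\end{proof}

\subsection{Estimates for $DP_s$}

Let $D\in\cD$. Up to a constant, the Fourier transform of the kernel $DP_s$ is
\[
b(\xi,\tau)=\frac{b_D(\xi,\tau)}{i\tau+|\xi|^{2s}},\qquad b_D=\xi_i,\ \ |\xi|^{2\sigma}\ \text{ or }\ |\tau|^{\frac\lambda{2s}} .
\]
This function is $\delta_r$-homogeneous of degree $-\kappa$, and so it is locally integrable.

If $T$ is a finite measure with compact support, then $f=P_s*T$ satisfies $\sup_t\int|f(x,t)|\dd x<\infty$. Hence it satisfies the tail conditions, and
\begin{equation}
\label{eq:pot}
\Theta^sf=T,\qquad Df=DP_s*T .
\end{equation}
To check these identities, replace $P_s$ by the integrable function $e^{-\varepsilon t}P_s$, take Fourier transforms and let $\varepsilon\to0$.

\begin{lem}
\label{lem:kernel}
Let $D\in\cD$ and $G_k:=2^{k\kappa}DP_s*\phi_k$. Then $G_k$ is smooth, and
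\[
\|G_k\|_\infty\lesssim2^{kd},\qquad\|G_k(\cdot+\oh)-G_k\|_1\lesssim\|\oh\|_k .
\]
\end{lem}

\begin{proof}
By homogeneity we may take $k=0$. Since $b\widehat{\phi_0}$ is integrable against any polynomial, $G_0$ is bounded and smooth. It suffices to show that its first derivatives are integrable. Let $\mathbb A$ be the algebra of Fourier transforms of $L^1$ functions. Its norm is invariant under linear changes of variables. Let $b'$ be $\xi_ib$ or $\tau b$. Its degree of homogeneity $e$ is $1-\kappa$ or $2s-\kappa$, so $e>0$. We must show that $b'\widehat{\phi_0}\in\mathbb A$.

For $p>0$ the functions $|\xi|^p$ and $|\tau|^p$ belong locally to $\mathbb A$, as one sees by a dyadic decomposition in $\xi$ or in $\tau$. By Wiener's lemma, the reciprocal of such a function belongs locally to $\mathbb A$ away from its zeros, and the same is true for $i\tau+|\xi|^{2s}$. Hence $\psi b'\in\mathbb A$ for every $\psi\in C_c^\infty(\R^{n+1}\setminus\{0\})$. Choose $\psi$ so that the functions $\psi_j:=\psi\circ\delta_{2^{-j}}$, $j\in\Z$, satisfy $\sum_j\psi_j^2=1$ away from the origin. Then
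\[
\|b'\widehat{\phi_0}\|_{\mathbb A}\le\sum_j\|\psi_jb'\|_{\mathbb A}\|\psi_j\widehat{\phi_0}\|_{\mathbb A}
=\|\psi b'\|_{\mathbb A}\sum_j2^{je}\|\psi_j\widehat{\phi_0}\|_{\mathbb A}.
\]
The last norms are bounded in $j$, and they decay faster than any power of $2^{-j}$ as $j\to+\infty$, because $\widehat{\phi_0}$ is a Schwartz function. So the sum is finite.
\end{proof}

\section{Oscillation estimates for $\Theta^sf$}
\label{sec3}

As in \cite{HMP}, we factor $\Theta^s$ through the operators of $\cD$. The remaining factors have kernels which cannot be integrated against a $\Lip_\alpha$ function when $\alpha\ge\kappa$. We therefore apply the factorization to differences of $f$, whose derivatives are bounded.

\begin{lem}
\label{lem:factor}
If $\|Dg\|_\infty\le1$ for all $D\in\cD$, then $\|\phi_k*\Theta^sg\|_\infty\lesssim2^{k\kappa}$ for all $k\in\Z$.
\end{lem}

\begin{proof}
By dilation and translation it suffices to bound $\int g\,\partial_t\phi_0$ and $\int g\,(-\Delta)^s\phi_0$. Put $q:=\frac\lambda{2s}\in(0,1)$. Taking Fourier transforms, we find
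\begin{align*}
\partial_t\phi_0&=\partial_t^q\psi,&\psi&:=c\,|t|^{q-1}*_t\partial_t\phi_0,\\
(-\Delta)^s\phi_0&=\textstyle\sum_i\partial_{x_i}\psi_i,&\psi_i&:=-\partial_{x_i}(-\Delta)^{s-1}\phi_0&&\text{(first family)},\\
(-\Delta)^s\phi_0&=(-\Delta)^\sigma\psi,&\psi&:=(-\Delta)^{s-\sigma}\phi_0&&\text{(second family)}.
\end{align*}
Consider any one of the terms $D\psi$ on the right of these identities. Let $y\in\R^l$ be the variable, $t$ or $x$, on which $D$ acts, and let $p\in(0,2)$ be the order of $D$. The function $\psi$ is smooth and has bounded support in the other variable. For large $|y|$ it is the convolution of $\phi_0$ with a homogeneous kernel of degree $-l-2\varepsilon$, where $2\varepsilon=1-q$ if $y=t$ and $2\varepsilon=\kappa$ if $y=x$. Hence
\[
|\nabla_y^j\psi|\lesssim(1+|y|)^{-l-2\varepsilon-j},\qquad j=0,1,2.
\]
In particular $\psi\in L^1$. It is enough to justify that $|\int g\,D\psi|\le\|\psi\|_1$.

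Let $\chi_R(y)$ be a standard cutoff at scale $R>1$. By hypothesis $|\int g\,D(\chi_R\psi)|\le\|\psi\|_1$. The remainder $w:=(1-\chi_R)\psi$ satisfies $|\nabla_y^jw|\lesssim R^{-\varepsilon}(1+|y|)^{-l-\varepsilon-j}$. If $D$ is nonlocal, we split its integral representation at distance $(1+|y|)/2$ from $y$. We use the second derivatives of $w$ in the near part, and the size of $w(y)$ and of the integral of $|w|$ in the far part. This gives
\[
|Dw|\lesssim R^{-\varepsilon}(1+|y|)^{-l-p}.
\]
If $D=\partial_{x_i}$, then $s<1$ and $|Dw|\lesssim(1+|x|)^{-n-2s}\mathbf 1_{\{|x|\ge R\}}$. In both cases the tail conditions give $\int g\,Dw\to0$ as $R\to\infty$.
\end{proof}

\begin{thm}
\label{thm:osc}
We have $[\Theta^sf]_\beta\lesssim\|\cD f\|_\alpha$. If $T$ is a compactly supported distribution with $\|DP_s*T\|_{\Lip_\alpha,p_s}\le1$ for all $D\in\cD$, then $[T]_\beta\lesssim1$.
\end{thm}

\begin{proof}
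Let $\|\cD f\|_\alpha\le1$, $T:=\Theta^sf$ and $\oh\in B_k$. The function $g:=f(\cdot+\oh)-f$ satisfies $\|Dg\|_\infty\le2^{-k\alpha}$ for $D\in\cD$. By Lemma \ref{lem:factor},
\[
\|T_{k+1}(\cdot+\oh)-T_{k+1}\|_\infty\lesssim2^{k(\kappa-\alpha)}=2^{-k\beta}.
\]
Since $T_k=A_kT_{k+1}$, part \textit{1} of Lemma \ref{lem:basic} gives the first claim. For the second, we apply the first to $f=P_s*T_N$. By \eqref{eq:pot} we get $[T_N]_\beta\lesssim1$, and we let $N\to\infty$.
\end{proof}

\section{Profiles and potentials of positive measures}
\label{sec4}

We first describe $\cM^m(E)$ as a maximum.

\begin{defn}
A \emph{profile} on a compact set $E$ is a sequence $(u_k)_{k\in\Z}$ of nonnegative functions such that, for all $k$,
\[
u_k=0\ \text{ outside }E_k,\qquad u_k\le A_ku_{k+1},\qquad L_k(u_k)\le2^{-k\beta}.
\]
Its \emph{mass} is $\inf_k\int u_k$.
\end{defn}

\begin{lem}
\label{lem:profile}
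$\cM^m(E)$ is the largest mass of a profile on $E$. In particular, if $T$ is a distribution supported on $E$ with $[T]_\beta<\infty$, then
\begin{equation}
\label{eq:lower}
|\langle T,1\rangle|\le[T]_\beta\,\cM^m(E).
\end{equation}
\end{lem}

\begin{proof}
For $u\ge0$, the function $\Lambda_ku$ is the largest minorant of $u$ with $L_k\le2^{-k\beta}$. Any profile satisfies $u_N\le U^N_N$, and then $u_k\le U^N_k$ for all $k\le N$ by downward induction. So its mass is at most $\cM^m(E)$.

Since $E_k=E_{k+1}+B_k$, each $U^N_k$ vanishes outside $E_k$. Hence $U^{N+1}_N\le U^N_N$, and so $U^N_k$ decreases with $N$. By dominated convergence, the limits $u_k:=\lim_NU^N_k$ form a profile of mass $\cM^m(E)$.

Finally, if $T\ne0$, the functions $|T_k|/[T]_\beta$ form a profile on $E$, and $\int|T_k|\ge|\langle T,1\rangle|$.
\end{proof}

The next result is our substitute for Frostman's lemma.

\begin{thm}
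\label{thm:measure}
Let $E$ be a compact subset of a ball of radius $2^{-k_0}$. There is a positive measure $\mu$ supported on $E$, with $\mu(E)=\cM^m(E)$, which is the sum of a weakly convergent series
\begin{equation}
\label{eq:series}
\mu=\sum_{k\ge k_0}\phi_k*g_k .
\end{equation}
Here $g_k$ vanishes outside $E_k$, and the following hold.
\begin{enumerate}
\item[1.] $\|g_k\|_\infty\lesssim2^{-k\beta}$ for $k\ge k_0$.
\item[2.] For $k>k_0$ and $F$ bounded and continuous,
\[
\|F*g_k\|_\infty\lesssim2^{-k\beta}\sup_{\oh\in B_{k-1}}\|F(\cdot+\oh)-F\|_1 .
\]
\item[3.] $\mu(\ox+B_k)\lesssim2^{-kd}\sum_{j=k_0}^k2^{-j\beta}$ for all $\ox$ and $k\ge k_0$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $M:=\cM^m(E)>0$. Let $(u_k)$ be a profile of mass $M$, and put $v_k:=A_ku_{k+1}\ge u_k$. Let $w_{k_0}:=cu_{k_0}$, where $c\in(0,1]$ is chosen so that $\int w_{k_0}=M$. Define inductively
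\[
q_k:=\frac{w_k}{v_k},\qquad w_{k+1}:=u_{k+1}\,A_kq_k ,
\]
with $q_k:=0$ where $v_k=0$. If $0\le w_k\le u_k$, then $0\le q_k\le1$ and $q_kv_k=w_k$. Therefore $0\le w_{k+1}\le u_{k+1}$ and $\int w_{k+1}=\int q_kv_k=\int w_k$. So $0\le w_k\le u_k$ and $\int w_k=M$ for all $k\ge k_0$.

Consider the Markov chain $(Z_k)_{k\ge k_0}$ in which $Z_{k_0}$ has density $w_{k_0}/M$ and, given $Z_k=\oz$, the point $Z_{k+1}$ has density
\begin{equation}
\label{eq:chain}
\oy\longmapsto\frac{\eta_k(\oy-\oz)\,u_{k+1}(\oy)}{v_k(\oz)} .
\end{equation}
By induction $Z_k$ has density $w_k/M$, so that $v_k(Z_k)>0$ and $Z_k\in E_k$ almost surely. Since $Z_{k+1}-Z_k\in B_k$, the chain converges to a point $Z\in E$, and $Z-Z_k\in S_k$. Let $\mu$ be $M$ times the law of $Z$. Then $\phi_N*w_N\to\mu$ weakly.

Set $g_{k_0}:=w_{k_0}$ and $g_{k+1}:=w_{k+1}-A_kw_k$. Because $\phi_{k+1}*A_kw_k=\phi_k*w_k$, the partial sums of \eqref{eq:series} telescope to $\phi_N*w_N$. This proves \eqref{eq:series}.

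We have $0\le g_{k_0}\le U^{k_0}_{k_0}\lesssim2^{-k_0\beta}$, by the choice of $k_0$. For $k\ge k_0$,
\[
g_{k+1}(\oy)=\int\eta_k(\oy-\oz)\,q_k(\oz)\big(u_{k+1}(\oy)-v_k(\oz)\big)\dd\oz .
\]
Now $v_k(\oz)$ is the mean of $u_{k+1}$ over $\oz+B_k$. So on this ball the function $u_{k+1}-v_k(\oz)$ has mean zero, and by \eqref{eq:norms} it is $O(2^{-k\beta})$. The size bound gives \textit{1}. The vanishing mean allows us to write $F*g_{k+1}(\ox)$ as
\[
\iint\eta_k(\oh)\,q_k(\oz)\big(u_{k+1}(\oz+\oh)-v_k(\oz)\big)\big(F(\ox-\oz-\oh)-F(\ox-\oz)\big)\dd\oh\dd\oz ,
\]
which gives \textit{2}. Finally, $\|w_k\|_\infty\le\sum_{j=k_0}^k\|g_j\|_\infty$, and $\mu(\ox+B_k)\le\int_{\ox+B_k+S_k}w_k$ because $Z-Z_k\in S_k$. This gives \textit{3}.
\end{proof}

\begin{lem}
\label{lem:potential}
The measure of Theorem \ref{thm:measure} satisfies
\[
\|DP_s*\mu\|_{\Lip_\alpha,p_s}\lesssim\frac1{\alpha(\rho-\alpha)},\qquad D\in\cD .
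\]
\end{lem}

\begin{proof}
The partial sums of \eqref{eq:series} are supported on a fixed compact set. So, as distributions,
\[
DP_s*\mu=\sum_{k\ge k_0}F_k,\qquad F_k:=2^{-k\kappa}G_k*g_k .
\]
Lemma \ref{lem:kernel} and part \textit{1} of Theorem \ref{thm:measure} give $L_k(F_k)\lesssim2^{-k(\kappa+\beta)}=2^{-k\alpha}$. For $k>k_0$, the same lemma and part \textit{2} give $\|F_k\|_\infty\lesssim2^{-k\alpha}$. For $k=k_0$ this bound follows from $\|G_{k_0}\|_\infty\lesssim2^{k_0d}$ and $\|g_{k_0}\|_1\lesssim2^{-k_0(d+\beta)}$. Part \textit{4} of Lemma \ref{lem:basic} finishes the proof.
\end{proof}

\section{The $s$-parabolic $\Lip_\alpha$ caloric capacities}
\label{sec5}

Let $\mathcal C$ stand for $\Gamma_{\Theta^s,\alpha}$ or $\gamma^\sigma_{\Theta^s,\alpha}$, according to the family $\cD$, and let $\mathcal C^+$ be its version for positive measures. The two theorems of this section prove Theorem A, and all of Theorem C except its last sentence.

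\subsection{Comparison with the content}

\begin{thm}
\label{thm:cap}
For every compact set $E$,
\[
\alpha(\rho-\alpha)\cM^m(E)\lesssim\mathcal C^+(E)\le\mathcal C(E)\lesssim\cM^m(E).
\]
\end{thm}

\begin{proof}
The first inequality follows from Theorem \ref{thm:measure} and Lemma \ref{lem:potential}. The last one follows from Theorem \ref{thm:osc} and \eqref{eq:lower}.
\end{proof}

\subsection{Removable sets}

In the definition of removability, $\Theta^sf$ need not vanish outside $\Omega$. So we have to localize profiles.

\begin{lem}
\label{lem:local}
Let $\cM^m(E)=0$, let $\Omega$ be open, and let $T$ be a real distribution in $\R^{n+1}$ with $[T]_\beta<\infty$. If $T\le0$ in $\Omega\setminus E$, then $T\le0$ in $\Omega$.
\end{lem}

\begin{proof}
Since $T_j\to T$, it suffices to show that $T_j(\oz)\le0$ whenever $\oz+S_j+S_j+S_j\subset\Omega$. Suppose that $T_j(\oz)>0$ for such $j$ and $\oz$. We construct a profile of positive mass. Below, $C$ may depend on $T$, $j$, $\oz$ and $\beta$, but not on $k$.

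Put $V_j:=\{\oz\}$ and $V_{k+1}:=V_k+B_k$. For $k\ge j$ define
\[
\chi_k:=\big(1-\dist_j(\,\cdot\,,V_k)\big)_+,\qquad u_k:=\chi_k\,(T_k)_+ .
\]
All the $\chi_k$ are supported on $V:=\oz+S_j+S_j$. If $\ox\in V\setminus E_k$, then $\ox+S_k\subset\Omega\setminus E$, so $T_k(\ox)\le0$. Thus $u_k$ vanishes outside $E_k$. For $\oh\in B_k$ we have $\chi_{k+1}(\ox+\oh)\ge\chi_k(\ox)$. Therefore
\[
A_ku_{k+1}\ge\chi_k\,A_k\big[(T_{k+1})_+\big]\ge u_k .
\]
By part \textit{2} of Lemma \ref{lem:basic}, $\sup_V|T_k|\le C\sum_{i=j}^k2^{-i\beta}$. Using \eqref{eq:norms} and $\beta<\rho$, we get
\[
L_k(u_k)\le L_k(T_k)+2^{-\rho(k-j)}\sup_V|T_k|\le C2^{-k\beta}.
\]

For $k<j$ put $u_k:=A_ku_{k+1}$. These functions vanish outside $E_k$ and have the same integral as $u_j$. So $\|u_k\|_\infty\le C2^{kd}$ for $k\le j$. By part \textit{1} of Lemma \ref{lem:basic} and $d+\beta>0$, we obtain $L_k(u_k)\le C2^{kd}\le C2^{-k\beta}$ for $k<j$.

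Hence $(u_k/C)$ is a profile on $E$ of mass $C^{-1}\int u_j>0$. This contradicts Lemma \ref{lem:profile}.
\end{proof}

\begin{thm}
\label{thm:rem}
A compact set $E$ is removable for solutions with $\|\cD f\|_\alpha<\infty$ if and only if $\cM^m(E)=0$. The same holds for supersolutions.
\end{thm}

\begin{proof}
Let $\cM^m(E)=0$ and $\|\cD f\|_\alpha<\infty$. By Theorem \ref{thm:osc}, Lemma \ref{lem:local} applies to $T=-\Theta^sf$ if $f$ is a supersolution in $\Omega\setminus E$. It applies to both $T=\pm\Theta^sf$ if $f$ is a solution there. So $E$ is removable in both senses.

If $\cM^m(E)>0$, take $f:=-P_s*\mu$, with $\mu$ as in Theorem \ref{thm:measure}. By \eqref{eq:pot} and Lemma \ref{lem:potential}, $\|\cD f\|_\alpha<\infty$ and $\Theta^sf=-\mu$. So $f$ is a solution outside $E$, but it is not a supersolution in $\R^{n+1}$.
\end{proof}

\section{Estimates for the content and examples}
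\label{sec6}

By Theorems \ref{thm:cap} and \ref{thm:rem}, Theorem B and its analogue for $\gamma^\sigma_{\Theta^s,\alpha}$ reduce to statements about $\cM^m$. We prove these now. Note that $\rho-\beta>\kappa$ when $\beta=\alpha-\kappa$, so the factor $\rho-\beta$ below is harmless.

\subsection{Comparison with classical quantities}

\begin{thm}
\label{thm:noncrit}
Let $E$ be compact and $m=d+\beta$.
\begin{enumerate}
\item[1.] If $-d<\beta<0$, then $\cH^m_{\infty,p_s}(E)\lesssim\cM^m(E)\lesssim|\beta|^{-1}\cH^m_{\infty,p_s}(E)$.
\item[2.] If $0<\beta<\rho$ and $I_\beta(E):=\int_E\dist_{p_s}(\ox,E^c)^\beta\dd\ox$, then
\[
I_\beta(E)\lesssim\cM^m(E)\lesssim\frac{I_\beta(E)}{\beta(\rho-\beta)}.
\]
\item[3.] $\cM^d(E)\gtrsim|E|$.
\end{enumerate}
\end{thm}

\begin{proof}
For the lower bounds we use \eqref{eq:lower}. Note that $|\ox-\oy|_{p_s}^a$ is a metric for $0<a\le\rho$. In case \textit{1}, Frostman's lemma in compact metric spaces \cite[8.16--8.17]{Mat} gives a positive measure $T$ on $E$ with $T(B(\ox,r))\le r^m$ and $T(E)\gtrsim\cH^m_{\infty,p_s}(E)$. In case \textit{2} we take $T=\dist_{p_s}(\cdot,E^c)^\beta$, whose $\Lip_{\beta,p_s}$ seminorm is at most $1$. In case \textit{3} we take $T=\mathbf 1_E$. Each time, part \textit{3} of Lemma \ref{lem:basic} gives $[T]_\beta\lesssim1$.

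For the upper bounds, let $\mu$ be the measure of Theorem \ref{thm:measure}. If $\beta<0$, part \textit{3} of that theorem gives $\mu(B(\ox,r))\lesssim|\beta|^{-1}r^m$ for $r\le2^{-k_0}$. The bound extends to larger $r$, because $E$ lies in a ball of radius $2^{-k_0}$. Summing over any cover of $E$, we obtain \textit{1}.

If $\beta>0$, then $\|\phi_k*g_k\|_\infty+L_k(\phi_k*g_k)\lesssim2^{-k\beta}$. By part \textit{4} of Lemma \ref{lem:basic}, $\mu$ has a density with $\Lip_{\beta,p_s}$ seminorm $\lesssim1/(\beta(\rho-\beta))$. This density vanishes on $E^c$, and \textit{2} follows.
\end{proof}

\subsection{The critical gauge}

We adapt the martingale approach to the law of the iterated logarithm that goes back to Makarov \cite{Mak}.

\begin{thm}
\label{thm:lil}
If $\cM^d(E)>0$, then $\cH^{h_0}_{p_s}(E)>0$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:measure}, Lemma \ref{lem:potential} and Theorem \ref{thm:osc}, applied with $\alpha=\kappa$, the set $E$ carries a probability measure $\mu$ with $[\mu]_0<\infty$. In this proof constants may depend on $\mu$. Put $u_k:=\phi_k*\mu$.

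Let $Z$ have law $\mu$ and be independent of the variables $Y_j$ of \S\ref{sec2}. Then $Z_k:=Z+\sum_{j\ge k}Y_j$, $k\ge0$, is a Markov chain. The point $Z_k$ has density $u_k$, and the transitions are given by \eqref{eq:chain} with $v_k=u_k$. Put $X_k:=u_k(Z_k)$, which is positive almost surely.

We claim that for $0<\theta\le1$,
\begin{equation}
\label{eq:sinh}
A_k\big[\sinh(\theta u_{k+1})\big]\le e^{C\theta^2}\sinh(\theta u_k).
\end{equation}
Fix $\oz$ and let $a:=u_k(\oz)$. On $\oz+B_k$ the function $u_{k+1}$ is nonnegative, has mean $a$, and differs from $a$ by at most a constant $C_0$. So its variance there is at most $C_0\min\{C_0,2a\}$. By Taylor's formula, the left side of \eqref{eq:sinh} at $\oz$ is at most
\[
\sinh(\theta a)+C\theta^2\min\{1,a\}\sinh(\theta a+\theta C_0).
\]
The addition formula and the bound $\theta\min\{1,a\}\le C\tanh(\theta a)$ show that the last term is at most $C\theta^2\sinh(\theta a)$. This proves \eqref{eq:sinh}.

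By \eqref{eq:chain} and \eqref{eq:sinh}, the sequence $e^{-C\theta^2k}\sinh(\theta X_k)/(\theta X_k)$ is a positive supermartingale. Its initial value is bounded uniformly in $\theta$. The maximal inequality gives, for $y>0$,
\[
\mathbb P\Big(\max_{k\le N}X_k\ge y\Big)\le C\exp\big(C\theta^2N-\theta y/2\big).
\]
Take $N=2^i$, $\theta=\sqrt{(\log i)/N}$ and $y=C_1\sqrt{N\log i}$ with $C_1$ large. By the Borel--Cantelli lemma, $X_k=O(\sqrt{k\log\log k})$ almost surely.

Since $\phi_0(0)>0$ and $Z-Z_k\in S_k$, there is $c>0$ such that
\[
\mu\big(B(Z,c2^{-k})\big)\le C2^{-kd}u_k(Z)\le C2^{-kd}(X_k+C).
\]
So $\limsup_{r\to0}\mu(B(\ox,r))/h_0(r)<\infty$ for $\mu$-almost every $\ox$. The mass distribution principle yields $\cH^{h_0}_{p_s}(E)>0$.
\end{proof}

\subsection{Sharpness}

\begin{thm}
\label{thm:sharp}
Let $|\beta|\le\rho/4$. There is a compact set $E$ with $\cM^{d+\beta}(E)\gtrsim1$ such that
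\[
\cH^{d+\beta}_{\infty,p_s}(E)\lesssim|\beta|\ \text{ if }\beta<0,\qquad
\cH^{h_0}_{p_s}(E)<\infty\ \text{ if }\beta=0,\qquad
I_\beta(E)\le\beta\ \text{ if }\beta>0 .
\]
\end{thm}

\begin{proof}
Suppose first that $\varepsilon:=-\beta\ge0$. We use Kahane's construction \cite{K}, with increments that are allowed to grow. We define functions $a_k\ge0$ on $\R$, constant on the $4$-adic intervals of length $4^{-k}$. Start with $a_0:=\mathbf 1_{[0,1)}$. If $a_k=a$ on such an interval, then on its four children, from left to right, $a_{k+1}$ takes the values
\[
a-c,\quad a+c,\quad a+c,\quad a-c,\qquad\text{where } c:=\min\{a,4^{\varepsilon k}\}.
\]
Then $a_k\le(k+1)4^{\varepsilon k}$. The values of $a_k$ on adjacent intervals differ by at most $2\cdot4^{\varepsilon k}$. This is clear for siblings. For other adjacent intervals it follows by induction, because $a\mapsto(a-4^{\varepsilon k})_+$ is a contraction.

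The measures $a_k\dd x_1$ converge to a probability measure $\nu$ without atoms, and $\nu(I)=a_k|I|$ on each interval $I$ of generation $k$. Call $I$ \emph{alive} if $\nu(I)>0$. With respect to $\nu$, each step of the sequence $(a_k)$ goes up with conditional probability $(a+c)/(2a)\ge1/2$.

Fix a smooth probability density $\chi(x_2,\dots,x_n,t)$ supported on $[0,1]^n$, and put
\[
K:=\supp\nu,\qquad E:=K\times[0,1]^n,\qquad T:=\nu\otimes\chi .
\]
We check that $[T]_\beta\lesssim1$, which gives $\cM^{d+\beta}(E)\gtrsim1$ by \eqref{eq:lower}. For $j\le0$ we have $L_j(T_j)\lesssim2^{jd}\le2^{-j\beta}$. For $j>0$ let $k:=\lceil j/2\rceil$ and write
\[
T=a_k\otimes\chi+\sum_{i\ge k}(a_{i+1}-a_i)\otimes\chi .
\]
The oscillation of the first term on any translate of $S_j$ is $\lesssim4^{\varepsilon k}(1+(k+1)2^{-\rho j})\lesssim4^{\varepsilon k}$. The function $a_{i+1}-a_i$ is bounded by $4^{\varepsilon i}$ and has mean zero on each interval of generation $i$. So the $i$-th term contributes $O(4^{\varepsilon i}2^j4^{-i})$ to $L_j(T_j)$. Altogether $L_j(T_j)\lesssim4^{\varepsilon k}\approx2^{-j\beta}$.

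For an interval $I\subset[0,1]$, the set $I\times[0,1]^n$ is covered by $O(|I|^{1-d})$ balls of radius $|I|$. So it remains to find good covers of $K$. We use closures of $4$-adic intervals.

\textit{Case 1: $\beta<0$}. Put $X_k:=4^{-\varepsilon k}a_k$, so that $|I|^{1-\varepsilon}=\nu(I)/X_k$ on an alive interval of generation $k$. If $0<X_k<1$, then $X_{k+1}=2\cdot4^{-\varepsilon}X_k\ge\sqrt2X_k$ on the alive children. So along any chain of alive intervals, $X_k\ge1$ infinitely often.

When $X_k\ge1$, an upward step is the map $X\mapsto4^{-\varepsilon}(X+1)$. This increasing contraction preserves $[1,\infty)$, and its fixed point $1/(4^\varepsilon-1)$ exceeds $1/(2\varepsilon)$. Hence a run of upward steps, of a length depending only on $\varepsilon$, leads to $X\ge1/(2\varepsilon)$. It follows that this level is reached $\nu$-almost surely.

Given $N$, stop each chain of alive intervals at the first $k$ for which either $X_k\ge1/(2\varepsilon)$, or $k\ge N$ and $X_k\ge1$. By the growth of $X_k$ below $1$, this stopping time is bounded. We obtain a finite cover of $K$ with
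\[
\sum|I|^{1-\varepsilon}\le2\varepsilon+\nu\Big\{\max_{k\le N}X_k<\frac1{2\varepsilon}\Big\}.
\]
Letting $N\to\infty$, we get $\cH^{d+\beta}_{\infty,p_s}(E)\lesssim\varepsilon$.

\textit{Case 2: $\beta=0$}. With respect to Lebesgue measure, $(a_k)$ is now a simple random walk absorbed at $0$. With respect to $\nu$, its increments stochastically dominate those of a simple random walk. By the Berry--Esseen theorem, for large $i$ the event
\[
a_{2^{i+1}}\ge\sqrt{2^i\log i}
\]
therefore has $\nu$-probability at least $1/i$, conditionally on generation $2^i$.

Fix large integers $i_0<j$. For $i=i_0,\dots,j-1$ in turn, select the intervals of generation $2^{i+1}$ on which this event occurs and which are not contained in an interval selected before. A selected interval of generation $k$ satisfies $|I|\sqrt{k\log\log k}\lesssim\nu(I)$, and these intervals are disjoint. The part $R$ of $[0,1)$ that they do not cover satisfies
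\[
\nu(R)\le\prod_{i_0\le i<j}\Big(1-\frac1i\Big)\le\frac{i_0}j .
\]
A simple random walk started at $a$ stays positive for $N$ steps with probability $O(a/\sqrt N)$. So the alive intervals of generation $2^{j+1}$ inside $R$ have total length $\lesssim2^{-j/2}\nu(R)$. Adding them to the selected intervals, we obtain a cover of $K$ with
\[
\sum|I|^{1-d}h_0(|I|)\lesssim1+\frac{i_0\sqrt{\log j}}j .
\]
We let $j\to\infty$ and then $i_0\to\infty$, and conclude that $\cH^{h_0}_{p_s}(E)\lesssim1$.

\textit{Case 3: $\beta>0$}. Here we use a different set. Let $\ell:=\beta^{1/\beta}$, $r(x_1):=\dist(x_1,\ell\Z)$ and
\[
g:=\Big(\frac{r^\beta}\beta-\frac12\Big)_+=\Big(\Big(\frac r\ell\Big)^\beta-\frac12\Big)_+ .
\]
Then $0\le g\le1$, $g$ vanishes near $\ell\Z$, and $g\ge1/5$ on half of each period.

The mean oscillation of $g$ on an interval $J$ is $\lesssim|J|^\beta$. Indeed, if $r\ge|J|$ on $J$, then $|g'|\le|J|^{\beta-1}$ there. Otherwise $r\le2|J|$ on $J$, so $|g(y)-g(y')|\le(2|J|)^\beta|\log r(y)-\log r(y')|$ for $y,y'\in J$, and the BMO norm of $\log r$ is an absolute constant.

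Fix a smooth $\chi\ge0$, supported on $[0,1]^{n+1}$ and equal to $1$ on $[\frac14,\frac34]^{n+1}$. Put $T:=g(x_1)\chi(\ox)$ and $E:=\supp T$. Part \textit{3} of Lemma \ref{lem:basic} gives $[T]_\beta\lesssim1$, and $\int T\gtrsim1$. So $\cM^{d+\beta}(E)\gtrsim1$, whereas $I_\beta(E)\le\ell^\beta=\beta$.
\end{proof}

\subsection{Failure of semi-additivity and of Hausdorff criteria}

For $\beta<0$, semi-additivity follows from Theorem \ref{thm:noncrit}. The next result completes the proof of Theorems B and C.

\begin{thm}
\label{thm:nonadd}
If $0\le\beta<\rho$, there is a compact set $E$ with $\cM^m(E)>0$ which, for every $\varepsilon>0$, is the union of two compact sets of content less than $\varepsilon$. Moreover, there is no gauge $h$ such that $\cH^h_{p_s}$ and $\cM^d$ vanish on the same compact sets.
\end{thm}

\begin{proof}
For $i\in\{0,1\}$ consider the union of slabs
\[
H^i_k:=\big\{\ox:\ 2^kx_1\in[i,i+1]+2\Z\big\}.
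\]
The hyperplanes midway between consecutive slabs do not meet $H^i_k+S_{k+3}$, and every point is within $\dist_{k+3}$-distance $8$ of one of them. Using the function $U^{k+3}_{k+3}$ in \eqref{eq:content}, we get for every compact set $E$
\begin{equation}
\label{eq:slabs}
\cM^m(E\cap H^i_k)\le8\cdot2^{-(k+3)\beta}\,|E_{k+3}| .
\end{equation}
If $\beta>0$, let $E$ be a ball. If $\beta=0$, let $E$ be the set of Theorem \ref{thm:sharp}, which has $|E|=0$. In both cases $\cM^m(E)>0$, while the right side of \eqref{eq:slabs} tends to $0$ as $k\to\infty$. Since $H^0_k\cup H^1_k=\R^{n+1}$, the first claim follows.

Now let $h$ be a gauge. If $\liminf_{r\to0}h(r)/r^d<\infty$, then every compact set of zero Lebesgue measure is $\cH^h_{p_s}$-null. This includes the set of Theorem \ref{thm:sharp}, for which $\cM^d>0$.

If $h(r)/r^d\to\infty$, choose integers $1\le k_1<k_2<\cdots$ such that $h(r)\ge2^jr^d$ for $r\le2^{-k_j}$. Put
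\[
F:=[0,1]^{n+1}\cap\bigcap_jH^0_{k_j}.
\]
Then $|F|=0$, and so $\cM^d(F)=0$ by \eqref{eq:slabs}. Let $\mu$ be the probability measure on $F$ under which the binary digits of $x_1$ in the positions $k_j$ vanish, while the other digits and the other coordinates are independent and uniform. A set of diameter $r\in(2^{-k_{j+1}},2^{-k_j}]$ has $\mu$-measure $\lesssim2^jr^d\le h(r)$. Hence $\cH^h_{p_s}(F)>0$.
\end{proof}

\end{document}
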